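# An elementary proof of the Dickenstein–Sadykov theorem on the Mellin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickenstein and Sadykov described all solutions of the Mellin system in terms of roots of polynomials and their logarithms, and determined which solutions are algebraic. We give a short, self-contained proof using only Taylor coefficients at the origin. Split the principal root $y$ according to the residues of its exponents modulo the degree. Wherever a component vanishes, replace it by the same component of $y\log y$. The result is a basis of solutions, and Eisenstein's criterion shows that the replacements are not algebraic.

## 1. The theorem

Fix integers $m>m_1>\dots>m_n>0$, with $n\ge1$. Put $m_j'=m-m_j$, $M=(m_1,\dots,m_n)$ and $M'=(m_1',\dots,m_n')$. Write $\partial_j=\partial/\partial x_j$ and $\theta=(x_1\partial_1,\dots,x_n\partial_n)$. The *Mellin system* is

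$$
\prod_{k=0}^{m_j-1}(M\cdot\theta+mk+1)\prod_{k=0}^{m_j'-1}(M'\cdot\theta+mk-1)\,f=(-1)^{m_j}m^m\,\partial_j^mf,\qquad j=1,\dots,n. \tag{1}
$$

Let $V$ be its space of solutions holomorphic near $0\in\mathbb C^n$.

Let $\varepsilon=e^{2\pi i/m}$, and identify $B=\{0,\dots,m-1\}^n$ with the group $(\mathbb Z/m)^n$. For $I\in B$ write $\varepsilon^Ix=(\varepsilon^{I_1}x_1,\dots,\varepsilon^{I_n}x_n)$, and consider the equation

$$
z^m+\varepsilon^{I_1}x_1z^{m_1}+\dots+\varepsilon^{I_n}x_nz^{m_n}=1. \tag{2}
$$

The *principal root* $y(x)$ is the holomorphic root for $I=0$ with $y(0)=1$. Substitution shows that the $m$ roots of (2) near $x=0$ are

$$
z_{I,k}(x)=\varepsilon^k\,y(\varepsilon^{I+kM}x),\qquad k=0,\dots,m-1.
$$

Let $Y$ be the span of all the $z_{I,k}$, or equivalently of all the $y(\varepsilon^Ix)$.

Suppose that $\gcd(m,m_1,\dots,m_n)=1$. Then $M$ generates a subgroup of order $m$ in $B$. Its cosets are the classes of equations (2) whose roots agree up to constant factors. Let $\Gamma$ be any set of coset representatives, so that $|\Gamma|=m^{n-1}$. Fix any holomorphic branches of $\log z_{I,k}$ near $x=0$. For $c\in\mathbb C^\Gamma$ put

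$$
\sigma_c=\sum_{I\in\Gamma}c_I\sum_{k=0}^{m-1}z_{I,k},\qquad
\chi_c=\sum_{I\in\Gamma}c_I\sum_{k=0}^{m-1}z_{I,k}\log z_{I,k}.
$$

Define $R=\{c:\sigma_c=0\}$ and $S=\{\chi_c:c\in R\}$. Let $\delta=1$ if $m_1=m-1$, and $\delta=0$ otherwise.

**Theorem** (Dickenstein–Sadykov [DS, Theorem 4.3]). *Suppose that $\gcd(m,m_1,\dots,m_n)=1$.*

1. *$Y$ is the space of algebraic functions in $V$, and $\dim Y=m^n-m^{n-1}+\delta$.*
2. *$\dim R=m^{n-1}-\delta$.*
3. *For every nonzero $c\in R$, the function $\chi_c$ is a non-algebraic solution of (1). Moreover, $\dim S=\dim R$ and $V=Y\oplus S$.*

### Previous work

Mellin [M] found the system (1) and the Taylor series of the powers of $y$; see [Law] for an account of his paper. Kato and Noumi [KN] studied the trinomial case. Cattani, D'Andrea and Dickenstein [CDD] constructed solutions from roots and their logarithms for the $A$-hypergeometric system of a monomial curve. Their result gives the case $n=1$ of the theorem.

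The only proof of the general theorem that I know is the one in [DS]. Besides the computation of $\dim Y$ and $\dim R$, it has three parts.

* The equality $\dim V=m^n$ comes from a $D$-module computation based on [S] and a convergence result from [PST].
* To show that $\chi_c$ is a solution, (1) is translated into a Horn system and then related to $m^{n-1}$ torus translates of an $A$-hypergeometric system. This part is sketched, with references to [CDD] and [DMS] for the details.
* Non-algebraicity comes from the monodromy of the homogenized roots and their logarithms.

### What is new

The contribution of this paper is the proof. All three parts above are replaced by one observation: on each residue class of exponents that is missing from $y$, the derivatives of $y\log y$ at the origin are

$$
(-1)^{a-1}(a-1)!\,(b-1)!/m^2
$$

for explicit positive integers $a,b$. These numbers visibly satisfy the recurrence equivalent to (1), so they supply the missing solutions. Those solutions converge because they are subseries of $y\log y$. They are not algebraic because every large prime occurs in their denominators.

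The splitting of $y$ by residue classes and the count of the missing classes are as in [DS]. Differentiating with respect to an exponent is Frobenius's classical device. The use of Eisenstein's criterion on hypergeometric series goes back at least to Landau [Lan]. The two classical facts we need are proved in Section 2, so the argument depends on none of the references.

## 2. Two classical lemmas

For a function $f$ holomorphic near $0$ and $\nu\in\mathbb Z_{\ge0}^n$, write $f_\nu=\partial^\nu f(0)$. Let $e_j$ be the $j$-th unit vector, and let $(t)_k=t(t+1)\cdots(t+k-1)$, with $(t)_0=1$. We define $\log y$ and $y^s=e^{s\log y}$ by the branch with $\log y(0)=0$.

**Lemma 1** (Mellin's formula). *For $s>0$,*

$$
(y^s)_\nu=\frac{s}{m\alpha}\,(-\alpha)_{|\nu|},\qquad\text{where }\ \alpha=\frac{M\cdot\nu+s}{m}.
$$

*Proof.* Implicit differentiation gives $\partial_jy=-y^{m_j+1}/D$, where

$$
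D=my^m+\sum_km_kx_ky^{m_k}=m-\sum_km_k'x_ky^{m_k}.
$$

So $u^{(s)}=y^s/s$ satisfies $\partial_ju^{(s)}=-y^{s+m_j}/D$ and $(M'\cdot\theta-s)u^{(s)}=-my^s/D$. Hence

$$
m\,\partial_ju^{(s)}=(M'\cdot\theta-s-m_j)\,u^{(s+m_j)}.
$$

The pairs $(s,\nu+e_j)$ and $(s+m_j,\nu)$ have the same $\alpha$, and the last identity says that $u^{(s)}_{\nu+e_j}=(|\nu|-\alpha)\,u^{(s+m_j)}_\nu$. The formula follows by induction on $|\nu|$, starting from $u^{(s)}_0=1/s$. ∎

**Lemma 2** (Eisenstein's criterion [E]). *If $g=\sum\gamma_kt^k\in\mathbb Q[[t]]$ is algebraic over $\mathbb C(t)$, then only finitely many primes divide the denominators of the $\gamma_k$.*

*Proof.* The series $t^ig^j$ are linearly dependent over $\mathbb C$, hence over $\mathbb Q$. Choose a nonzero $P\in\mathbb Z[t,u]$ with $P(t,g)=0$, of least degree in $u$. Then $P_u(t,g)=Ct^r+O(t^{r+1})$ for some $r\ge0$ and some rational $C\ne0$. For $k>r$, put $h=\sum_{i<k}\gamma_it^i$. Taylor's formula gives

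$$
P(t,h)=P_u(t,g)(h-g)+O(t^{2k})=-C\gamma_kt^{k+r}+O(t^{k+r+1}).
$$

Thus $C\gamma_k\in\mathbb Z[\gamma_0,\dots,\gamma_{k-1}]$. By induction, every $\gamma_k$ lies in $\mathbb Z[1/C,\gamma_0,\dots,\gamma_r]$. ∎

## 3. Proof of the theorem

For $J\in B$, the *component* of $f$ on the class $J$ is

$$
f^{[J]}=\sum_{\nu\equiv J\ (\mathrm{mod}\ m)}f_\nu\,\frac{x^\nu}{\nu!}.
$$

By the definition and by finite Fourier inversion,

$$
f(\varepsilon^Ix)=\sum_{J\in B}\varepsilon^{I\cdot J}f^{[J]}(x),\qquad
f^{[J]}(x)=m^{-n}\sum_{I\in B}\varepsilon^{-I\cdot J}f(\varepsilon^Ix). \tag{3}
$$

In particular, the $y^{[J]}$ span $Y$, and components of algebraic functions are algebraic.

### Step 1. The system is a recurrence

Put

$$
a=a(\nu)=\frac{M\cdot\nu+1}{m},\qquad b=b(\nu)=\frac{M'\cdot\nu-1}{m}.
$$

Then $a>0$ and $a+b=|\nu|$. Replacing $\nu$ by $\nu+me_j$ replaces $(a,b)$ by $(a+m_j,\,b+m_j')$. Comparing coefficients of $x^\nu/\nu!$ shows that (1) is equivalent to

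$$
f_{\nu+me_j}=(-1)^{m_j}(a)_{m_j}(b)_{m_j'}\,f_\nu\qquad\text{for all }\nu,j. \tag{4}
$$

So each component $f^{[J]}$ of a solution is a solution, and it is determined by the single number $f_J$. **To obtain a basis of $V$, it therefore suffices to find one nonzero solution supported on each class $J\in B$.**

### Step 2. A basis

Lemma 1 with $s=1$ gives

$$
y_\nu=\frac{(-a)_{|\nu|}}{ma}. \tag{5}
$$

These numbers satisfy (4), because

$$
\frac{(-a-m_j)_{|\nu|+m}}{a+m_j}
=\frac{(-a-m_j)_{m_j}}{a+m_j}\,(-a)_{|\nu|}\,(b)_{m_j'}
=\frac{(-1)^{m_j}(a)_{m_j}}{a}\,(-a)_{|\nu|}\,(b)_{m_j'}.
$$

The factors of $(-a)_{|\nu|}$ are $-a,\,1-a,\dots,b-1$. Hence $y_\nu=0$ exactly when $a$ and $b$ are both positive integers. Let

$$
T=\{J\in B:\ a(J)\text{ and }b(J)\text{ are positive integers}\}.
$$

For $J\notin T$, the component $y^{[J]}$ is a nonzero solution.

Now let $J\in T$. Then $a$ and $b$ are positive integers for every $\nu\equiv J$, so $y^{[J]}=0$. Consider instead

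$$
\ell=y\log y=\frac{\partial y^s}{\partial s}\Big|_{s=1}.
$$

For $\nu\equiv J$, the product $(-\alpha)_{|\nu|}$ in Lemma 1 contains the factor $a-\alpha=(1-s)/m$. At $s=1$ its other factors multiply to $(-1)^a\,a!\,(b-1)!$. Therefore

$$
\ell_\nu=\frac{(-1)^{a-1}(a-1)!\,(b-1)!}{m^2}\qquad(\nu\equiv J,\ J\in T). \tag{6}
$$

These numbers are nonzero. They satisfy (4), since $(a+k-1)!=(a)_k\,(a-1)!$, and likewise for $b$. By Step 1,

$$
\{y^{[J]}:J\notin T\}\ \cup\ \{\ell^{[J]}:J\in T\}\quad\text{is a basis of }V. \tag{7}
$$

The first of these two sets is a basis of $Y$.

### Step 3. The algebraic solutions

We claim that $\ell^{[J]}$ is not algebraic for $J\in T$.

Partial derivatives of an algebraic function are algebraic, as one sees by differentiating its minimal equation. So is its restriction to $x_j=0$: divide its equation by the largest possible power of $x_j$, then set $x_j=0$. It is therefore enough to show that

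$$
g(t)=\big(\partial_2^{J_2}\cdots\partial_n^{J_n}\ell^{[J]}\big)(t,0,\dots,0)\in\mathbb Q[[t]]
$$

is not algebraic. By (6), for each $q\ge0$ the coefficient of $t^{J_1+qm}$ in $g$ is

$$
\pm\frac{(a(J)+qm_1-1)!\;(b(J)+qm_1'-1)!}{m^2\,(J_1+qm)!}.
$$

Given a prime $p$, take $q=\lceil p/m\rceil$. Then $p$ divides the denominator. Since $m_1,m_1'\le m-1$, the arguments of both factorials in the numerator are at most $(1-1/m)p+O(1)$. For large $p$ they are less than $p$, so $p$ does not divide the numerator. Lemma 2 proves the claim.

If $f\in V$ is algebraic and $J\in T$, then $f^{[J]}$ is algebraic and is a constant multiple of $\ell^{[J]}$. So it is zero, and (7) gives $f\in Y$. Conversely, all elements of $Y$ are algebraic. Thus $Y$ is the space of algebraic solutions.

### Step 4. Counting

From here on we use $\gcd(m,m_1,\dots,m_n)=1$. It makes the homomorphism $B\to\mathbb Z/m$, $J\mapsto M\cdot J$, surjective. Hence

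$$
E=\{J\in B:\ M\cdot J+1\equiv0 \pmod m\}
$$

has $m^{n-1}$ elements. Clearly $T\subseteq E$. For $J\in E$, both $a(J)$ and $b(J)$ are integers, with $a(J)\ge1$ and $b(J)\ge0$. So $E\setminus T$ consists of the $J\in B$ with $M'\cdot J=1$. As $1\le m_1'<\dots<m_n'$, this equation holds exactly when $m_1'=1$ and $J=e_1$. Therefore

$$
|T|=m^{n-1}-\delta,\qquad \dim Y=m^n-|T|=m^n-m^{n-1}+\delta.
$$

This completes the proof of part 1.

### Step 5. The sums over roots

The sum $\sum_{k=0}^{m-1}\varepsilon^{k(M\cdot J+1)}$ equals $m$ for $J\in E$ and $0$ otherwise. So (3) gives, for every $f$,

$$
\sum_{I\in\Gamma}c_I\sum_{k=0}^{m-1}\varepsilon^kf(\varepsilon^{I+kM}x)=\sum_{J\in E}\hat c_J\,f^{[J]},
\qquad\text{where }\ \hat c_J=m\sum_{I\in\Gamma}c_I\,\varepsilon^{I\cdot J}. \tag{8}
$$

The map $c\mapsto\hat c$ is an isomorphism $\mathbb C^\Gamma\to\mathbb C^E$. Indeed, for distinct $J,K\in E$, the number $\varepsilon^{I\cdot(J-K)}$ depends only on the coset of $I$, so

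$$
\sum_{I\in\Gamma}\varepsilon^{I\cdot(J-K)}=\frac1m\sum_{I\in B}\varepsilon^{I\cdot(J-K)}=0.
$$

Thus the square matrix $(\varepsilon^{I\cdot J})_{I\in\Gamma,\,J\in E}$ has nonzero orthogonal columns.

Taking $f=y$ in (8) gives $\sigma_c=\sum_{J\in E\setminus T}\hat c_J\,y^{[J]}$. So $c\in R$ exactly when $\hat c$ is supported on $T$. Hence $c\mapsto\hat c$ identifies $R$ with $\mathbb C^T$, which proves part 2.

Finally, take $f=\ell$ in (8). Each $\log z_{I,k}$ differs from $\log y(\varepsilon^{I+kM}x)$ by a constant, so the left side differs from $\chi_c$ by an element of $Y$. Therefore

$$
\chi_c\in\sum_{J\in T}\hat c_J\,\ell^{[J]}+Y\qquad\text{for }c\in R.
$$

By (7), $\chi_c$ is a solution, and $c\mapsto\chi_c+Y$ is an isomorphism $R\to V/Y$. It follows that $\dim S=\dim R$ and $V=Y\oplus S$. For nonzero $c\in R$ we have $\chi_c\notin Y$, so $\chi_c$ is not algebraic by Step 3. This proves part 3. ∎

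## 4. Complements

The proof of the theorem is complete. The same approach recovers two auxiliary results of [DS].

**Exponents with a common factor.** Steps 1–3 do not use the gcd hypothesis, so $\dim V=m^n$ always. If the gcd exceeds $1$, then $a(\nu)$ is never an integer, so $T$ is empty and $V=Y$. The $m^n$ functions $y(\varepsilon^Ix)$ then form a basis of $V$. This is [DS, Corollary 2.5].

**Generic points.** No further solutions appear at a generic point. This is the rank statement of [DS, Theorem 2.1].

**Proposition.** *There is a polynomial $\Delta$ with $\Delta(0)\neq0$ such that, at every point where $\Delta\ne0$, the local solutions of (1) form a space of dimension $m^n$. They are the analytic continuations of the elements of $V$.*

*Proof.* Write the $j$-th equation of (1) as $\partial_j^mf=P_j(\theta)f$, where $P_j$ has degree $m$. Let $U$ be the set of $\nu\in\mathbb Z_{\ge0}^n\setminus B$ with $|\nu|\le n(m-1)+1$. For each $\nu\in U$, choose $j$ with $\nu_j\ge m$ and put $\mu=\nu-me_j$. Every local solution satisfies

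$$
\partial^\nu f=P_j(\theta+\mu)\,\partial^\mu f.
$$

The right side is a combination of derivatives of order at most $|\nu|$, with polynomial coefficients. At $x=0$ it reduces to $P_j(\mu)\,\partial^\mu f$.

Regard these identities as a square linear system for $(\partial^\nu f)_{\nu\in U}$ in terms of $v=(\partial^Jf)_{J\in B}$. If $U$ is ordered by $|\nu|$, its matrix is unitriangular at $x=0$. So its determinant $\Delta$ satisfies $\Delta(0)=1$. Cramer's rule gives $\partial_jv=A_jv$ for all $j$, where the matrices $A_j$ have entries in $\mathbb C[x,1/\Delta]$ and do not depend on $f$.

By the theory of linear ordinary differential equations, $v$, and hence $f$, continues analytically along every path in the connected set $\{\Delta\ne0\}$. Continuation along a path from $0$ is thus an isomorphism from $V$ onto the solution space at the endpoint. ∎
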